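# Breathing mode of a harmonically trapped one-dimensional Bose gas: a sharp lower bound at any particle number and interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every internal excitation of $N$ bosons with repulsive contact interactions in a one-dimensional harmonic trap has a frequency above $\sqrt3\,\omega_{\rm ho}$, for all $N\ge2$ and all couplings. More precisely, $\omega^2\ge3\omega_{\rm ho}^2+\omega_{\rm s}^2$, where $\omega_{\rm s}$ is the spin gap of the same Hamiltonian. The inequality is exact to first order in the coupling for every $N$. The constant 3 is optimal, since we also prove that the exact breathing frequency tends to $\sqrt3\,\omega_{\rm ho}$ throughout the Thomas-Fermi regime. We derive closed-form lower bounds at finite $N$. At any temperature, we show that the root-mean-square breathing frequency is at least the zero-temperature Gaussian variational value. No mean-field or local density approximation is made.

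## I. Introduction

The Lieb-Liniger gas [1] is exactly solvable when uniform, but not in a harmonic trap. Its breathing frequency $\omega_{\rm m}$ is a standard probe of its correlations. In the experiment of Haller *et al.* [2], with 8 to 25 atoms in the central tube, $\omega_{\rm m}^2/\omega_{\rm ho}^2$ fell from 4 towards 3 with increasing repulsion, and then rose to 4 again.

This reentrance has been studied with sum rules in the local density approximation [3], few-body numerics [4], perturbation theory [5,6], sum rules with diffusion Monte Carlo input [6], and a modified nonlinear Schrödinger equation [7]. Chen, Li and Hu [8] treated finite particle number with a generalized Bogoliubov theory, and temperature with the Popov approximation. References [6,7] regarded the data as explained, whereas Ref. [8] found the weak-coupling points systematically *below* theory. Thermal effects are also discussed in Refs. [9–11].

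These methods do not establish how low the exact frequency can be. Sum rules give upper bounds, and the density-functional equations have no error estimate. Rigorous derivations of Bogoliubov spectra in traps, such as Ref. [12], concern large-$N$ scaling limits. To our knowledge, it has not been shown that the exact frequency stays above $\sqrt3\,\omega_{\rm ho}$.

In this paper we prove this, in a stronger form, from the $N$-body Schrödinger equation. Section II derives a convexity property of the ground state and an exact identity for the excitation frequencies. Section III gives the main inequality, Eq. (15), followed by its limits, its closed forms, and a bound at nonzero temperature. Section IV lists what remains open.

## II. Theoretical Framework

### A. Model and sum rules

We set $\hbar=m=\omega_{\rm ho}=k_{\rm B}=1$ and write $x=(x_1,\dots,x_N)$. For $N\geq2$ and $0<g<\infty$,

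$$
H=H_0+g\sum_{i<j}\delta(x_i-x_j),\qquad H_0=\tfrac12\left(-\nabla^2+|x|^2\right).\tag{1}
$$

We define $H$ by its quadratic form on all of $L^2(\mathbb R^N)$, including functions without exchange symmetry. The spectrum is discrete. The normalized ground state $\psi$ is unique, positive and symmetric, with energy $E_N$. We write $\langle h\rangle=\int h\,\psi^2dx$.

The center of mass $\bar x$ separates, leaving a relative Hamiltonian $H_{\rm rel}$. Three frequencies will be needed.

- An *internal excitation* is an excited bosonic eigenstate with the center of mass in its ground state. Its energy is $E_N+\omega$.
- The *breathing frequency* $\omega_{\rm m}$ is the lowest such $\omega$ reached from $\psi$ by the operator $Q=\sum_i(x_i-\bar x)^2$.
- The *spin gap* $\omega_{\rm s}>0$ is the lowest excitation energy among states odd under $x_1\leftrightarrow x_2$.

Any nonsymmetric eigenfunction has a nonzero odd part under some exchange. Hence $\omega_{\rm s}$ is the lowest excitation energy outside the symmetric sector. Physically, it is the lowest spin excitation of multicomponent bosons with spin-independent forces.

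Let $E_{\rm kin}$, $E_{\rm trap}$ and $E_{\rm int}$ be the three parts of the energy of $H_{\rm rel}$, in its ground state or in a bosonic thermal state with probabilities $p_n$. The virial theorem gives

$$
E_{\rm int}=2(E_{\rm trap}-E_{\rm kin}),\qquad E_{\rm rel}=3E_{\rm trap}-E_{\rm kin}.\tag{2}
$$

Define $m_k=\sum_{n,n'}p_n(\mathcal E_{n'}-\mathcal E_n)^k|Q_{nn'}|^2$, where $\mathcal E_n$ are the levels of $H_{\rm rel}$. Since $[H_{\rm rel},Q]$ generates dilations, the standard sum rules (cf. Refs. [3,10]) are $m_1=4E_{\rm trap}$ and $m_3=2(4E_{\rm kin}+4E_{\rm trap}+E_{\rm int})$. Thus

$$
\bar\omega^2\equiv\frac{m_3}{m_1}=3+\frac{E_{\rm kin}}{E_{\rm trap}}=4-\frac{E_{\rm int}}{2E_{\rm trap}}.\tag{3}
$$

At $T=0$ this yields $\omega_{\rm m}^2\le\bar\omega^2<4$. Being an average, Eq. (3) does not exclude levels below $\sqrt3$.

### B. Structure of the exact ground state

#### 1. Removing the contact interaction

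Let

$$
S=\frac g2\sum_{i<j}|x_i-x_j|,\qquad b=\nabla S,\qquad |b|^2=\frac{g^2N(N^2-1)}{12}.\tag{4}
$$

The vector $b$ is constant in each ordering sector. For $x_1<\dots<x_N$ it equals $\beta$, with $\beta_i=g[i-(N+1)/2]$. Because $\frac12\nabla^2S=g\sum_{i<j}\delta(x_i-x_j)$, the bounded operator $e^{-S}$ maps the domain of $H$ into that of $H_0$, and

$$
(H_0-b\cdot\nabla)\,e^{-S}=e^{-S}\left(H+\tfrac12|b|^2\right).\tag{5}
$$

If $H\Psi=E\Psi$, then $\varphi=e^{-S}\Psi$ solves

$$
\nabla^2\varphi=-2b\cdot\nabla\varphi+(|x|^2-2E-|b|^2)\varphi .\tag{6}
$$

We use three consequences of standard elliptic estimates [13].

(i) The coefficients are locally bounded, so $\varphi\in W^{2,p}_{\rm loc}$ for every $p<\infty$, and $\varphi\in C^1$. Suppose also that $\Psi$ is symmetric. On the plane $x_i=x_j$ we then have $\partial_i\varphi=\partial_j\varphi$, while the jump of $b$ is parallel to $e_i-e_j$. Hence $b\cdot\nabla\varphi$ has no jump and lies in $W^{1,p}_{\rm loc}$. It follows that $\varphi\in W^{3,p}_{\rm loc}(\mathbb R^N)$ and $\varphi\in C^2$, including at points where several particles meet.

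(ii) Agmon's estimate and the local $H^2$ estimate show that $\varphi$ and its first two derivatives remain square integrable after multiplication by $e^{a|x|}$, for every $a$.

(iii) For the ground state, write $\psi=e^{S-w}$. On a ball of radius $(1+|x|)^{-1}$ around $x$, rescaled to unit size, Eq. (6) has uniformly bounded coefficients. Harnack's inequality and the interior gradient estimate therefore give $|\nabla w|\le C(1+|x|)$.

The central object is the continuous matrix

$$
A_{ij}(x)=\partial_i\partial_jw .
$$

Inside each sector it is the Hessian of $-\ln\psi$.

#### 2. Log-concavity

We now prove that

$$
A(x)\ge0\quad\text{for all }x.\tag{7}
$$

Within a sector the interaction is a Robin boundary condition, and Robin ground states on convex domains need not be log-concave [14]. For the homogeneous Lieb-Liniger gas, sector-wise log-concavity was recently shown by Huang and Zhu [15]. For the trap, we add a transport step to the product-formula method of Brascamp and Lieb [16].

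On symmetric functions define $(U_t\varphi)(x)=\varphi(x+tb(x))$ for $t\ge0$. Translation by $t\beta$ maps the ordered sector into itself. Thus $U_t$ is a strongly continuous contraction semigroup on symmetric $L^2$ functions. Its generator $b\cdot\nabla$ is $H_0$-bounded with relative bound zero, so Trotter's formula applies [17]:

$$
e^{-t(H_0-b\cdot\nabla)}\varphi=\lim_{n\to\infty}\left(e^{-tH_0/n}U_{t/n}\right)^n\varphi .\tag{8}
$$

Both factors preserve the class of symmetric log-concave functions. For $e^{-tH_0}$, the Mehler kernel is jointly log-concave, and marginals of log-concave functions are log-concave [16].

For $U_t$, take $x$ ordered and any permutation $P$. The sum of the $k$ largest components of $x+tP\beta$ is at most the corresponding sum for $x+t\beta$, with equality at $k=N$. By the majorization theorem [18], $x+tP\beta$ is then a convex combination of permutations of $x+t\beta$. A symmetric log-concave $\varphi$ therefore satisfies $\varphi(x+tP\beta)\ge\varphi(x+t\beta)$. By symmetry,

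$$
(U_t\varphi)(x)=\min_P\varphi(x+tP\beta)\quad\text{for all }x,
$$

and a minimum of log-concave functions is log-concave.

Apply Eq. (8) to $e^{-|x|^2/2}$. By Eq. (5), the result is a positive multiple of $e^{-S}e^{-t(H-E_N)}e^{S-|x|^2/2}$. As $t\to\infty$, the latter converges in $L^2$ to a positive multiple of $e^{-w}$. So $e^{-w}$ is an almost-everywhere limit of log-concave functions. Being continuous, it is log-concave, which proves Eq. (7).

#### 3. Force balance and a weighted inequality

Put $W=-\ln\psi=w-S$. Away from the contact planes, the Schrödinger equation reads

$$
\operatorname{tr}A=|\nabla W|^2-|x|^2+2E_N.\tag{9}
$$

With Eq. (7) and (iii), this bounds $A$ by $C(1+|x|^2)$. Property (ii) then shows that, for any eigenfunction $\Psi$, the ratio $\Psi/\psi$ and its first two derivatives are square integrable against $\psi^2$ times any polynomial. The integrations by parts below therefore have no contribution from infinity.

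For a vector field $Y$ and a function $h$, define

$$
\mathcal DY=\psi^{-2}\nabla\cdot(\psi^2Y),\qquad Kh=-\tfrac12\mathcal D\nabla h=-\tfrac12\nabla^2h+\nabla W\cdot\nabla h .
$$

Then $K=\psi^{-1}(H-E_N)\psi$ and $\langle hKh\rangle=\frac12\langle|\nabla h|^2\rangle$.

The gradient of Eq. (9) is the force-balance equation $\sum_j\partial_j(\psi^2A_{ij})=-2x_i\psi^2$. It holds on all of $\mathbb R^N$ without delta terms, because $\psi^2A\in W^{1,p}_{\rm loc}$. Equivalently,

$$
\mathcal D(AY)=-2x\cdot Y+\sum_{i,j}A_{ij}\partial_jY_i.\tag{10}
$$

In probabilistic language, $A/2$ is a Stein kernel of $\psi^2$. Such kernels give weighted Poincaré inequalities in one dimension and in the moment-map construction [19]. Here exchange symmetry supplies the inequality we need.

Let $h\in C^1$ have the integrability just described and vanish where $r\equiv x_i-x_j=0$. Put $\alpha=e_i-e_j$ and $s=\operatorname{sgn}(r)/(|r|+\epsilon)$, so that $ds/dr=-s^2$ for $r\ne0$. The field $Y=h^2s\,\alpha$ is locally Lipschitz. Averaging Eq. (10) gives

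$$
2\langle rs\,h^2\rangle=\langle2hs\,\alpha\cdot A\nabla h-h^2s^2\,\alpha\cdot A\alpha\rangle\le\langle\nabla h\cdot A\nabla h\rangle .
$$

The last step is Eq. (7) applied to the vector $\nabla h-hs\alpha$. Letting $\epsilon\to0$ gives $\langle\nabla h\cdot A\nabla h\rangle\ge2\langle h^2\rangle$.

Now let $u$ be a vector field with $\sum_iu_i=0$ and with $u_i=u_j$ on each plane $x_i=x_j$. Take $h=u_i-u_j$ and sum over pairs. Using $\sum_{i<j}(u_i-u_j)^2=N|u|^2$ and the same identity for the gradients, we obtain

$$
\sum_i\langle\nabla u_i\cdot A\nabla u_i\rangle\ge2\langle|u|^2\rangle.\tag{11}
$$

### C. An exact identity for the excitation frequencies

Let $\Psi=f\psi$ be a real bosonic eigenfunction, so that $Kf=\omega f$. Put $u=\nabla f$ and $F_{ij}=\partial_i\partial_jf$. As in the Bakry-Émery and Helffer-Sjöstrand methods [20], we differentiate the eigenvalue equation:

$$
Ku+Au=\omega u.\tag{12}
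$$

Here $K$ acts on each component. By (i), $u\in W^{2,p}_{\rm loc}$, so $Ku$ contains no delta terms.

Let $Y=Fu-2\omega fu$, and let a dot over a matrix denote $u\cdot\nabla$. We use Eq. (10), the relation $\mathcal Du=-2\omega f$, and the symmetry of the third derivatives of $f$ and $w$:

$$
\begin{aligned}
\mathcal D(AY)&=-2x\cdot Y+\operatorname{tr}(A\dot F)+\operatorname{tr}(FAF)-2\omega\,u\cdot Au-2\omega f\operatorname{tr}(AF),\\
\mathcal D[(x\cdot u)u]&=x\cdot Y+|u|^2,\\
\mathcal D[\operatorname{tr}(AF)\,u]&=\operatorname{tr}(\dot AF)+\operatorname{tr}(A\dot F)-2\omega f\operatorname{tr}(AF),\\
\mathcal D(FAu)&=-2Ku\cdot Au+\operatorname{tr}(\dot AF)+\operatorname{tr}(FAF).
\end{aligned}
$$

For $Z=AY+2(x\cdot u)u-\operatorname{tr}(AF)\,u+FAu$, all third derivatives cancel:

$$
\tfrac12\mathcal DZ=|u|^2+\operatorname{tr}(FAF)-Au\cdot(\omega u+Ku).\tag{13}
$$

By Eq. (12), the last scalar product equals $\omega^2|u|^2-|Ku|^2$. The field $\psi^2Z$ lies in $W^{1,p}_{\rm loc}$, and both it and its divergence are integrable. Hence $\langle\mathcal DZ\rangle=0$, that is,

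$$
(\omega^2-1)\langle|u|^2\rangle=\sum_i\langle\nabla u_i\cdot A\nabla u_i\rangle+\langle|Ku|^2\rangle.\tag{14}
$$

## III. Results and Discussions

### A. The lower bound

**Theorem 1.** *For every $N\ge2$ and $0<g<\infty$, every internal excitation satisfies*

$$
\boxed{\;\omega^2\ge3+\omega_{\rm s}^2.\;}\tag{15}
$$

*In particular, $\sqrt3<\omega_{\rm m}<2$.*

*Proof.* For an internal excitation, $f$ is nonconstant, symmetric and translation invariant. Thus $u\neq0$, $\sum_iu_i=0$, and $u_i-u_j$ is odd under $x_i\leftrightarrow x_j$. By Eq. (11), the first term on the right of Eq. (14) is at least $2\langle|u|^2\rangle$.

For $h=u_i-u_j$, the definition of the spin gap gives $\langle hKh\rangle\ge\omega_{\rm s}\langle h^2\rangle$. The Cauchy-Schwarz inequality then gives $\langle(Kh)^2\rangle\ge\omega_{\rm s}^2\langle h^2\rangle$. Summing over pairs yields $\langle|Ku|^2\rangle\ge\omega_{\rm s}^2\langle|u|^2\rangle$, which proves Eq. (15). The upper bound on $\omega_{\rm m}$ follows from Eq. (3). ∎

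### B. Breathing mode

We use the parameters $\eta=gN/\sqrt{2\pi}$ and $\gamma_{\rm eff}=\pi g/\sqrt{2N}$, the latter as in Refs. [7,8].

#### 1. Three limiting regimes

*Weak coupling.* At $g=0$, the lowest odd state is $(x_1-x_2)e^{-|x|^2/2}$. In units of $1/\sqrt{2\pi}$, the mean of $\delta(x_i-x_j)$ is 1 for each pair in the ground state. In the odd state it is 0 for the pair $(1,2)$, $3/4$ for the $2(N-2)$ pairs containing just one of these particles, and 1 otherwise. Hence $\omega_{\rm s}=1-\eta/2+O(g^2)$, and

$$
3+\omega_{\rm s}^2=4-\eta+O(g^2).
$$

This coincides with the upper bound (3) and with the perturbative result of Ref. [6]. So Eq. (15) is exact to first order at every $N$.

*Strong coupling.* As $g\to\infty$ at fixed $N$, monotone convergence of the quadratic forms takes the bosonic levels to those of free fermions [21]. Their lowest internal frequency is 2, so $\omega_{\rm m}\to2$. Equation (15) is not tight here, because $\omega_{\rm s}\to0$.

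*Thomas-Fermi regime.* Between these limits, the bound is approached.

**Theorem 2.** *If $gN\to\infty$ and $\gamma_{\rm eff}\to0$, at any relative rate, then $\omega_{\rm m}\to\sqrt3$. The constant 3 in Eq. (15) is therefore optimal.*

*Proof.* By Theorem 1 and Eq. (3), it suffices to show that $E_{\rm kin}/E_{\rm trap}\to0$. We use the cell method familiar from Ref. [22]. Put

$$
\mu=\tfrac12\left(\tfrac32gN\right)^{2/3},\qquad E_{\rm TF}=\mu N-\frac1{2g}\int\left(\mu-\tfrac12z^2\right)_+^2dz=\tfrac35\mu N .
$$

The assumptions say that $\mu\to\infty$ and $\varepsilon\equiv(g^2/\mu)^{1/3}\to0$. Product states built from smoothed Thomas-Fermi profiles have kinetic energy $O(N/\mu)$, and give $E_N\le E_{\rm TF}[1+o(1)]$.

Let $H'$ be $H$ with its kinetic energy halved. To bound $H'$ below, divide the line into Neumann cells of length $\ell=(g/\mu^2)^{1/3}$, so that $\mu\ell^2=g/(\mu\ell)=\varepsilon$. Without the trap, $n\geq2$ particles in one cell have the Hamiltonian

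$$
\sum_{i\ne j}\left[-\frac{\partial_i^2}{4(n-1)}+\frac g2\delta(x_i-x_j)\right].
$$

In a cell, $|\phi(z)|\le|\phi(a)|+\sqrt\ell\,\|\phi'\|$ for any two points $z,a$. By the Cauchy-Schwarz inequality, each bracket is therefore at least $[2\ell/g+4(n-1)\ell^2]^{-1}$.

The energy per particle is thus at least $e_n=q/(1+4\ell^2q)$, where $q=g(n-1)/2\ell$. This also holds for $n=1$. Since $e_n=q(1-4\ell^2e_n)$, either $e_n\ge\mu$ or $e_n\ge(1-4\varepsilon)q$. Let $V_c\geq0$ be the minimum of the trap in the cell. In both cases,

$$
n(e_n+V_c-\mu)\ge-\frac{\ell\,[\mu(1+\varepsilon/2)-V_c]_+^2}{2g(1-4\varepsilon)} .
$$

Summing over cells, with $\ell/\sqrt\mu\to0$, gives $H'\ge E_{\rm TF}[1-o(1)]$. The kinetic energy of $\psi$ equals $2\langle\psi|H-H'|\psi\rangle$, so it is $o(E_{\rm TF})$. Finally, Eq. (2) gives $E_{\rm trap}\ge(E_N-\frac12)/3$. ∎

#### 2. Closed-form bounds at finite particle number

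Define

$$
\kappa(\xi)=\sqrt{1+\xi^2/4}-\xi/2,\qquad B(c)=\frac c{\sqrt\pi}+\frac{c^2}2,
$$

$$
M=\min_{\sigma>0}\left[\frac{(\sigma-\sigma^{-1})^2}4+\frac{g(N-1)}{\sqrt\pi\,\sigma}\right].
$$

Adding one particle in a Gaussian orbital of width $\sigma$ to a ground state gives a trial function, and hence

$$
E_n-E_{n-1}-\tfrac12\le M\qquad(1\le n\le N),\tag{16}
$$

with $E_0=0$.

**Theorem 3.** *Every internal excitation satisfies $\omega^2\ge3+\kappa(\xi)^2$, with either of the choices*

$$
\xi=\xi_1\equiv g\sqrt{N(N+1)/6},\qquad\text{provided }\xi_1\le3/8,\tag{17}
$$

$$
\xi=\xi_2\equiv M+B\big(g\sqrt N+g/2\big),\qquad\text{for all }g.\tag{18}
$$

By Theorem 1, we only need to show $\omega_{\rm s}\ge\kappa(\xi)$.

*Proof for Eq. (17).* Let $\nu$ be the normalized spectral measure of $K$ for the function $X=x_1-\bar x$. Since $X$ is orthogonal to all symmetric functions, $\nu$ is supported in $[\omega_{\rm s},\infty)$. The lowest odd state can be chosen nonnegative on $x_1>x_2$. It then overlaps $(x_1-x_2)\psi$, and so overlaps $X\psi$. Thus $\omega_{\rm s}$ belongs to the support.

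Put $P=\partial_1w-\bar x$, which has zero mean. We have $Kx_1=\partial_1w-b_1$ and $K\bar x=\bar x$, while force balance gives $K\partial_1w=x_1$. Hence $KX=P-b_1$ and $KP=X$, so

$$
(K^{-1}-K)X=b_1 .
$$

Also $E_{\rm trap}\ge(N-1)/4$, because $E_{\rm trap}\ge E_{\rm kin}$ and their sum is at least $(N-1)/2$. Therefore

$$
\int(k^{-1}-k)^2\,d\nu(k)=\frac{\langle b_1^2\rangle}{\langle X^2\rangle}=\frac{|b|^2}{2E_{\rm trap}}\le\xi_1^2 .
$$

As in Weinstein's eigenvalue enclosure [23], some point of the support lies in $[\kappa(\xi_1),1/\kappa(\xi_1)]$. It remains to show that this point is $\omega_{\rm s}$.

Restrict $H_{\rm rel}$ to functions symmetric in $x_2,\dots,x_N$, and drop the interactions of particle 1. What remains is a unit oscillator plus the relative Hamiltonian of $N-1$ bosons. By Theorem 1, its third level is at least $\sqrt3$ above its first. This is immediate for $N=2$.

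By the min-max principle and Eq. (16), the third level of $K$ in this sector is at least $\sqrt3-M$. Since $0$ and $\omega_{\rm s}$ are levels, this bounds every point of the support other than $\omega_{\rm s}$. Taking $\sigma=1$ gives $M\le\sqrt{6/\pi}\,\xi_1$. For $\xi_1\le3/8$,

$$
\sqrt3-M>1.21>1/\kappa(\xi_1).
$$

The point found above is therefore $\omega_{\rm s}$. ∎

*Proof for Eq. (18).* We first note that, for any $a$ and $c>0$,

$$
\tfrac12(-\partial_z^2+z^2)-c\,\delta(z-a)\ge\tfrac12-B(c).\tag{19}
$$

This holds if $cG\le1$, where $G$ is the diagonal value at $a$ of the oscillator Green function at energy $\frac12-B$. Mehler's formula gives

$$
G\le\int_0^\infty\frac{e^{-Bt}\,dt}{\sqrt{\pi(1-e^{-2t})}}=\frac{\Gamma(B/2+1)}{B\,\Gamma(B/2+1/2)}\le\frac{\sqrt{B/2+1/\pi}}B\le\frac1c .
$$

We used Watson's inequality $\Gamma(y+1)/\Gamma(y+\frac12)\le\sqrt{y+1/\pi}$ for $y\ge0$ [24].

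Let $h$ be the projection of $X$ on the level $\omega_{\rm s}$, and let $v=\nabla h$. The projections of the $N$ functions $x_i-\bar x$ form a field to which Eq. (11) applies. By symmetry, $\langle v\cdot Av\rangle\ge2\langle h^2\rangle$.

Integration by parts gives Bochner's identity, in which the Hessian of $W=w-S$ now contributes delta terms:

$$
2\langle(Kh)^2\rangle=\langle v\cdot Av\rangle+R,\qquad R=\tfrac12\sum_i\langle|\nabla v_i|^2\rangle-g\sum_{i<j}\langle\delta(x_i-x_j)(v_i-v_j)^2\rangle .
$$

It extends from smooth compactly supported functions to $h$ by cutoff and mollification, using (i)–(iii).

Since $h$ is symmetric in $x_2,\dots,x_N$, only the pairs $(1,j)$ contribute. Use $(v_1-v_j)^2\le(1+\tau)v_1^2+(1+\tau^{-1})v_j^2$, with $\tau>0$ fixed by

$$
g(N-1)\tau=g(1+\tau^{-1})\equiv c .
$$

This gives $c=g(\frac12+\sqrt{N-3/4})\le g\sqrt N+g/2$.

The terms containing $v_1$ are the expectation, in the function $\psi v_1$, of $H-E_N-(1+\tau)g\sum_{j\geq2}\delta(x_1-x_j)$. In this operator, particle 1 feels an average of $N-1$ attractive delta potentials of strength $c$. By Eqs. (19) and (16), the operator is at least $-M-B(c)$.

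For $v_j$ with $j\geq2$, we use $H-E_N\ge0$ and then drop all repulsion involving particles 1 and $j$:

$$
H-E_N-c\,\delta(x_1-x_j)\ge\tfrac12\left[H-E_N-2c\,\delta(x_1-x_j)\right]\ge-M-\tfrac12B(\sqrt2c)\ge-M-B(c).
$$

Thus $R\ge-\xi_2\langle|v|^2\rangle=-2\xi_2\omega_{\rm s}\langle h^2\rangle$. Bochner's identity gives $\omega_{\rm s}^2\ge1-\xi_2\omega_{\rm s}$, that is, $\omega_{\rm s}\ge\kappa(\xi_2)$. ∎

#### 3. Finite temperature effect at arbitrary coupling

At $T>0$ many transitions contribute, and the motion can contain more than one frequency [11]. We therefore consider $\bar\omega(T)$ of Eq. (3). It is the root-mean-square frequency of the internal power absorption spectrum under a weak modulation of the trap.

**Theorem 4.** *Let $\sigma(\eta)\ge1$ solve $\sigma^4-\eta\sigma=1$. For all $N\geq2$, $g>0$ and $T\ge0$,*

$$
\bar\omega^2(T)\ge3+\sigma(\eta)^{-4}.\tag{20}
$$

The right side is the value given by the time-dependent Gaussian ansatz for the zero-temperature Gross-Pitaevskii equation [25].

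*Proof.* Let $\rho_0$ be the bosonic thermal state of the ideal relative Hamiltonian with the same entropy as the interacting state. Call its energy $e$, so that $e\ge(N-1)/2$. We use twice the fact that a thermal state minimizes energy at fixed entropy.

First, dilations preserve entropy. Hence $\lambda E_{\rm kin}+\lambda^{-1}E_{\rm trap}\ge e$ for all $\lambda>0$, and $2\sqrt{E_{\rm kin}E_{\rm trap}}\ge e$. Write $E_{\rm kin}/E_{\rm trap}=\zeta^{-4}$, with $\zeta\ge1$. Equation (2) gives

$$
E_{\rm rel}\ge\frac e2\left(3\zeta^2-\zeta^{-2}\right).\tag{21}
$$

Second, $\rho_0$ is stationary under the ideal dynamics. Its reduced state for the coordinate $(x_1-x_2)/\sqrt2$ is therefore diagonal in the oscillator basis. Each oscillator state has density at most $1/\sqrt\pi$ at the origin. The interaction energy of $\rho_0$ is thus at most $\eta(N-1)/2\equiv\eta_Te$, where $\eta_T\le\eta$. Dilating $\rho_0$ by $\sigma=\sigma(\eta_T)$ gives

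$$
E_{\rm rel}\le\frac e2\left(\sigma^2+\sigma^{-2}+\frac{2\eta_T}\sigma\right)=\frac e2\left(3\sigma^2-\sigma^{-2}\right).\tag{22}
$$

Comparing Eqs. (21) and (22) gives $\zeta\le\sigma(\eta_T)\le\sigma(\eta)$. Equation (3) then gives Eq. (20). ∎

The proof yields the stronger bound $3+\sigma(\eta_T)^{-4}$, which increases with $T$ and tends to 4.

#### 4. Comparisons with previous theory and with experiment

The table evaluates Eqs. (17) and (20) at $\gamma_{\rm eff}=10^{-2}$, for the particle numbers used in Ref. [8]. Entries are rounded down.

| $N$ | Lower bound on $\omega_{\rm m}^2$ at $T=0$ | Lower bound on $\bar\omega^2$ at any $T$ |
|---|---|---|
| 8 | 3.956 | 3.960 |
| 17 | 3.875 | 3.885 |
| 25 | 3.791 | 3.808 |

The last column is also the Gaussian mean-field prediction. At these parameters, all corrections to that approximation together can lower $\omega_{\rm m}^2$ by less than 0.02.

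For $N=25$, Eq. (17) applies up to $\gamma_{\rm eff}=0.016$. Beyond that, Eq. (18) applies but is less tight. At $N=25$ and $gN=2$ it gives $\omega_{\rm m}^2\ge3.31$, compared with the sum-rule estimate of about 3.5 in Ref. [6].

We have not reanalyzed the data of Ref. [2], but the bounds restrict any explanation of the deficit reported in Ref. [8]. A frequency below Theorem 3 cannot be a small oscillation about the ground state of Eq. (1), however accurately correlations are treated. At fixed $g$, the bounds rise as $N$ decreases, so less populated tubes cannot produce such a frequency either. Theorem 4 excludes a thermal lowering of the mean-square frequency below the Gaussian value, although it does not constrain individual thermal lines.

### C. Higher order collective modes

Theorem 1 covers all internal states, whether or not they couple to $Q$. The center-of-mass dipole mode at frequency 1 is therefore the only bosonic excitation at or below $\sqrt3$.

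The theorem also limits the weight of higher modes in the breathing response at $T=0$. All the weight in $m_1$ lies at $\omega^2>3$, and its mean is given by Eq. (3). By Markov's inequality, the fraction at $\omega^2\ge3+\delta$ is at most $E_{\rm kin}/(\delta E_{\rm trap})$. This vanishes in the limit of Theorem 2, so the exact response concentrates at the hydrodynamic frequency. No assumption of Bose-Einstein condensation is needed.

## IV. Summary and Outlook

We have proved that the internal spectrum of the trapped Lieb-Liniger gas obeys $\omega^2\ge3\omega_{\rm ho}^2+\omega_{\rm s}^2$ for every particle number and repulsive coupling. The hydrodynamic value $\sqrt3\,\omega_{\rm ho}$ is the exact infimum of the breathing frequency over $N$ and $g$, and it is never attained. We have also obtained explicit bounds at finite $N$, and a bound on the mean-square frequency at every temperature.

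Two questions remain open. One is a lower bound, uniform in $N$, that follows the rise to $2\omega_{\rm ho}$ in the Tonks-Girardeau regime. The other is whether the higher hydrodynamic frequencies $\sqrt{n(n+1)/2}\,\omega_{\rm ho}$ also bound the corresponding exact modes from below.
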